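# Mass Polynomials and Stability of Linear Relativistic Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give necessary and sufficient stability conditions for all Poincaré-invariant linear variational field theories in dimension $d\ge 3$. The field content, the order of the equations and the gauge symmetry are arbitrary. A theory is called stable if a covariant Lagrange anchor connects the time translation with a conserved quantity that is bounded from below. For theories of derived type, this property has been studied through the roots of the characteristic polynomial. In general the relevant object is the mass polynomial, the last invariant factor of the wave operator. Stability holds exactly when its roots are simple and non-negative, no commuting spinor mode propagates, and no massless wave has zero energy for all covariant anchors at once. Every stable theory has a local involution that reverses the energy of the ghosts. The energy density can be pointwise non-negative only if all particles are antisymmetric tensors. In stable theories without gauge symmetry this is also sufficient. The examples are derived theories with multiple roots, the extended Chern–Simons model, and two families of linearized gravities.

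## 1. Introduction

Higher time derivatives in a Lagrangian usually make the canonical energy unbounded from below, as in the Pais–Uhlenbeck models [1]. Such a theory may still have well-behaved dynamics; see [2] for a review. Non-Hermitian quantization [3] and alternative Poisson brackets [4] are two of the ways in which this has been explored.

Kaparulin, Lyakhovich and Sharapov [5] stabilized a class of higher-derivative models by a second, bounded, integral of motion. They connected it with the time translation by a Lagrange anchor, a structure introduced in [6] and related to conservation laws in [7]. In [8] the construction was extended to theories of derived type, whose wave operator is a polynomial $P(W)$ in a primary operator $W$.

The work closest to ours is that of Kaparulin [9]. It considers anchors and conserved tensors generated by powers of $W$, and assumes that the components of the theory have bounded energy. Without gauge symmetry, it finds that the bounded tensors are connected with translations when the roots of $P$ are real and simple. Among gauge theories, it settles the extended Chern–Simons model. Interactions and multiple roots in the derived class are studied in [10,11].

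These results leave three questions open:

- Does a theory that fails the test of [9] become stable when other anchors and conserved quantities are allowed?
- What is the criterion for a general gauge theory?
- What happens when the wave operator is not a polynomial in a simpler one, as is typical with several spins?

In this article we answer these questions for covariant anchors. Theorem 1 gives a necessary and sufficient condition for an arbitrary linear relativistic action, and its proof constructs the anchor and the bounded energy. Theorem 2 treats the stronger requirement that the energy density be non-negative. We also show that a stable non-gauge derived theory can have a root of any multiplicity, and that the particle spectrum of a gauge theory does not determine its stability.

Several ingredients are classical. The signs that we attach to modes are those of Krein's theory of definitizable systems [12]. Spin-projector algorithms [13,14] compute these signs to decide whether the canonical energy is positive. Our question is whether a local operator can reverse the negative ones; such an operator is often called ghost parity [15]. Spinors are excluded by Pauli's argument [16], and a scaling argument for massless fields goes back to Weinberg [17]. Theorem 2 is related to the Weinberg–Witten theorem [18] and to Fierz's observation [19] that his energy densities are indefinite above spin one.

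Section 2 fixes the definitions. Section 3 introduces the mass polynomial, and Section 4 constructs covariant anchors. The stability criterion is derived in Section 5, and the energy density is studied in Section 6. Section 7 contains the examples. An algebraic lemma is proved in Appendix A.

## 2. Lagrange Anchors and Conserved Quantities of Linear Systems

We work in Minkowski space of dimension $d\ge3$ with the mostly minus metric $\eta$. The fields $\varphi(x)$ are commuting. They take values in a finite-dimensional real space $F$ that carries a representation $D$ of the connected Lorentz spin group $G$. The action is

$$S[\varphi]=\frac12\int\varphi^TM\varphi\,d^dx,\qquad M^\dagger=M\neq0. \tag{1}$$

All operators are matrix differential operators with constant coefficients, and they are real unless stated otherwise. We identify an operator with its symbol on the waves $\epsilon e^{-ip\cdot x}$ and write

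$$p=(\omega,k),\qquad s=p^2=\omega^2-k^2 .$$

For real $p$, the formal adjoint is the Hermitian conjugate of the symbol, and a real operator obeys $\overline{L(p)}=L(-p)$. Lorentz invariance of (1) means

$$D(\Lambda)^TM(\Lambda p)D(\Lambda)=M(p). \tag{2}$$

An operator $V$ acting on the fields is *covariant* if $V(\Lambda p)D(\Lambda)=D(\Lambda)V(p)$. Both $M$ and the covariant operators are block diagonal with respect to the tensor and spinor parts of $F$. Gauge transformations are $\delta\varphi=Ky$, where $MK=0$ and $y(x)$ is arbitrary. Non-trivial ones exist exactly when $\det M\equiv0$.

Following [9], we call $V$ a *Lagrange anchor* and $N$ a *characteristic* if

$$MV=V^\dagger M,\qquad MN=-N^\dagger M. \tag{3}$$

A symmetry is *trivial* if it has the form $L=UM+K$ with $MK=0$. We then write $L\approx0$. Equivalently,

$$ML=MUM\quad\text{for some operator }U. \tag{4}$$

A characteristic defines a quadratic, translation-invariant current and its charge by

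$$\partial_\mu j^\mu=-(N\varphi)^TM\varphi,\qquad J_N=\int j^0\,d^{d-1}x. \tag{5}$$

Charges are evaluated on smooth solutions that decrease rapidly in space together with all derivatives, locally uniformly in time. The choice $N=\partial_0$ gives the canonical energy.

We call the theory **stable** if there are a covariant anchor $V$ and a characteristic $N$ such that

$$VN\approx\partial_0,\qquad J_N\ge0. \tag{6}$$

Since $J_N$ is quadratic, non-negativity is the same as boundedness from below. No condition other than (3) and (6) is imposed on $N$. The anchor defines the Poisson bracket, so its covariance is a natural requirement. All the anchors used for relativistic models in [9] are covariant. That paper asks for a bounded density $j^0$, a stronger condition to which we return in Section 6.

## 3. Mass Polynomial and Polarizations

Let $r$ be the generic rank of $M(p)$. Let $\Delta_i$ be the greatest common divisor of its $i\times i$ minors, with $\Delta_0=1$. By (2), the ideal generated by these minors is $G$-invariant. As $G$ has no non-trivial characters, $\Delta_i$ is an invariant, and hence a polynomial in $s$. We take it monic; it is then real. Put

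$$\Phi_i=\Delta_i/\Delta_{i-1},\qquad \Phi(s)=\Phi_r(s). \tag{7}$$

We call $\Phi$ the **mass polynomial**. If $\det M\not\equiv0$, it is the least common denominator of the entries of $M^{-1}$.

Over the ring $\mathbb C(k)[\omega]$, the wave operator has the Smith form

$$M=AEB,\qquad E=\operatorname{diag}(\Phi_1,\dots,\Phi_r,0,\dots,0),\qquad \Phi_i\mid\Phi_{i+1}, \tag{8}$$

with $A$ and $B$ invertible. The diagonal entries are those of (7) by Gauss's lemma. We call a real $k\ne0$ *generic* if $\Phi(-k^2)\neq0$ and the common denominator of $A^{\pm1},B^{\pm1}$ does not vanish at $k$. Generic momenta form an open set of full measure.

For generic $k$, consider the ordinary differential equations $M_ku=0$, where $M_k=M(i\partial_t,k)$. In the variables $y=Bu$, they read $\Phi_iy_i=0$ for $i\le r$, and the other $y_i$ are arbitrary. The gauge solutions are those with $y_1=\dots=y_r=0$.

Let $\mathcal P_k$ be the space of solutions modulo gauge solutions. It is finite-dimensional, and $i\partial_t$ acts on it with minimal polynomial $\Phi(\omega^2-k^2)$. By (3), anchors and characteristics act on $\mathcal P_k$. Trivial symmetries act as zero.

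Define the anti-Hermitian differential expression $\Omega_k$ by

$$\frac{d}{dt}\Omega_k(u,v)=(M_ku)^\dagger v-u^\dagger M_kv. \tag{9}$$

It is constant on solutions. It vanishes if one of them is a gauge solution, because the gauge parameter can be switched off in the past.

The resulting form on $\mathcal P_k$ is non-degenerate. To see this, take a compactly supported $g(t)$ with $g_i=0$ for $i>r$. Since $M_k=B^\dagger EA^\dagger$, the equation $M_kv=B^\dagger g$ has a solution that vanishes in the far past. At late times it coincides with a homogeneous solution. If $u$ is $\Omega_k$-orthogonal to all solutions, integration of (9) gives $\int(Bu)^\dagger g\,dt=0$ for every such $g$. Hence $u$ is a gauge solution.

For a characteristic $N$, integration by parts in (3) gives $\Omega_k(Nu,v)=-\Omega_k(u,Nv)$ on solutions. Thus $q_k(u,v)=\Omega_k(Nu,v)$ is a Hermitian form on $\mathcal P_k$. In terms of the spatial Fourier transform,

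$$J_N=\frac12\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\;q_k(\hat\varphi,\hat\varphi). \tag{10}$$

Indeed, after terms vanishing on shell are added, the two sides have the same time derivative for every off-shell field. Both vanish in the past if the field is cut off there, so they are equal.

It follows that $J_N\ge0$ if and only if $q_k\ge0$ for all generic $k$. For the "only if" part, extend a solution with $q_k<0$ smoothly to nearby momenta using (8). Multiplying by a bump function and adding the complex conjugate gives a real decaying solution of negative charge.

Now let $p\neq0$ be real and lie on a *shell* $s=m^2\ge0$, where $\Phi(m^2)=0$. By (2), the derivatives of $M$ along the Lorentz orbit vanish between vectors of $\ker M(p)$. Therefore

$$\epsilon^\dagger\frac{\partial M}{\partial p^\mu}\epsilon'=2p_\mu\,h_p(\epsilon,\epsilon'),\qquad \epsilon,\epsilon'\in\ker M(p), \tag{11}$$

for a Lorentz-invariant family of Hermitian forms $h_p$. The **polarization space** $\mathcal H_p$ is the quotient of $\ker M(p)$ by the radical of $h_p$. The stabilizer $G_p$ of $p$ acts on it. For plane waves, (9) gives

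$$\Omega_k(\epsilon e^{-i\omega t},\epsilon'e^{-i\omega t})=-2i\omega\,h_p(\epsilon,\epsilon'). \tag{12}$$

Suppose that the roots of $\Phi$ are simple and non-negative. Then $\mathcal P_k$ is spanned by plane waves, and waves of different frequencies are orthogonal because $\Omega_k$ is constant. Non-degeneracy of $\Omega_k$ identifies the radical of $h_p$ with the gauge waves. We obtain the orthogonal decomposition

$$\mathcal P_k=\bigoplus_{\Phi(\omega^2-k^2)=0}\mathcal H_{(\omega,k)}. \tag{13}$$

Formula (8) also gives a practical test. The polynomials $\Phi$ and $\Delta_r$ have the same roots. A root $m^2\ge0$ of $\Phi$ is simple if and only if

$$\operatorname{ord}_{s=m^2}\Delta_r=r-\operatorname{rank}M(p) \tag{14}$$

on the shell, because the right-hand side counts the $\Phi_i$ that vanish there.

## 4. Covariant Lagrange Anchors

In this section anchors may be complex. A covariant anchor $V$ preserves $\ker M(p)$. Differentiating (3) gives $h_p(\epsilon,V\epsilon')=h_p(V\epsilon,\epsilon')$, so $V$ acts on $\mathcal H_p$ as a symmetric operator. We say that $V$ is *positive* at $p$ if

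$$h_p(\epsilon,V\epsilon)>0\quad\text{for all nonzero }\epsilon\in\mathcal H_p. \tag{15}$$

This property depends only on the shell and on the sign of $\omega$.

The two signs of $\omega$ are related as follows. Take $p$ in the $(0,1)$-plane and continue the boost in this plane to rapidity $i\pi$. It sends $p$ to $-p$ and acts on $F$ by $C=e^{i\pi\mathsf K}$, where $\mathsf K$ is the real boost generator. The eigenvalues of $\mathsf K$ are integers on tensors and half-odd on spinors. Hence $C^\dagger=\kappa C^T$, with $\kappa=1$ on tensors and $\kappa=-1$ on spinors. Continuing (2), differentiating it in $\omega$, and using the covariance of $V$, we get

$$h_{-p}(C\epsilon,VC\epsilon)=\kappa\,h_p(\epsilon,V\epsilon). \tag{16}$$

Reality of $M$ gives $h_{-p}(\bar\epsilon,\bar\epsilon)=h_p(\epsilon,\epsilon)$. Suppose that $\mathcal H_p$ has no spinor part and that $V$ is positive at $p$. By (16), $V$ is positive at $-p$. So is the complex conjugate anchor $\bar V$ at both points. Thus *the real anchor $(V+\bar V)/2$ is positive on both sheets of the shell.*

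To construct anchors we use two standard facts.

**(E)** Let $p\ne0$ and $p^2\ge0$. Every $G_p$-invariant vector in a finite-dimensional representation of $G$ is the value at $p$ of a covariant polynomial.

It suffices to check this for an irreducible representation, where it follows from highest weight theory [20]. For timelike $p$, the branching rule allows an invariant vector only in the symmetric traceless tensors, and there it is unique up to scale. For null $p$, a vector fixed by the null rotations lies in the eigenspace of largest boost weight. This eigenspace is irreducible under the transverse rotations, and it is invariant only for symmetric traceless tensors. In both cases the vector is a multiple of the traceless part of $p^{\otimes n}$.

**(D)** A polynomial that vanishes on the forward sheet of $s=m^2\geq0$ is divisible by $s-m^2$. This holds because the sheet is Zariski dense in the quadric, which is irreducible for $d\ge3$.

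Consider a massive shell. Here $G_p$ is compact, so $\ker M(p)$ has an invariant positive inner product. Let $\epsilon_a$ be an orthonormal basis. By (E), there is a covariant Hermitian polynomial matrix $\rho$ with $\rho(p)=\sum_a\epsilon_a\epsilon_a^\dagger$. The product $\rho M$ vanishes on the forward sheet. By (D),

$$V_m=\frac{\rho M}{s-m^2} \tag{17}$$

is a differential operator. It is a covariant anchor, since $MV_m$ is Hermitian. It annihilates $\ker M$ on all other shells. On its own shell, (11) gives $V_m\epsilon=\sum_a\epsilon_a\,h_p(\epsilon_a,\epsilon)$, and therefore

$$h_p(\epsilon,V_m\epsilon)=\sum_a|h_p(\epsilon_a,\epsilon)|^2 . \tag{18}$$

Thus $V_m$ is positive at $p$. The same construction works for $m=0$ if $G_p$ acts trivially on $\ker M(p)$.

Finally, we show that *for every real covariant anchor $V$ there is a nonzero real polynomial $g$ with $g(V)\approx0$.* By (E), there is a covariant Hermitian polynomial matrix $\theta$ that is positive definite at $p=(1,0,\dots,0)$. At nearby real momenta, $Z=\theta M$ is diagonalizable with real eigenvalues. Its characteristic polynomial has invariant coefficients, so it can be written as

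$$z^n\bigl(f(s)-z\,b(z,s)\bigr),\qquad f\ne0,$$

with real polynomials $f$ and $b$. Diagonalizability gives $Z\bigl(f-Zb(Z,s)\bigr)=0$. Cancelling $\theta$, we obtain the polynomial identity

$$f(s)M=M\,b(Z,s)\,\theta\,M. \tag{19}$$

Its real part says that $f(s)\approx0$.

By (3) and (4), the trivial symmetries form an ideal in the commutative algebra generated by $s$ and $V$. By the Cayley–Hamilton theorem, $V$ satisfies a monic equation over $\mathbb R[s]$. The quotient algebra is therefore finite-dimensional, and $g$ exists.

## 5. Stability of Relativistic Dynamics

We shall show that stability is equivalent to the following three conditions.

- **(a)** All roots of the mass polynomial $\Phi$ are real, non-negative and simple.
- **(b)** No polarization space $\mathcal H_p$ has a spinor part.
- **(c)** If $\Phi(0)=0$ and $p$ is null, no nonzero $\epsilon\in\mathcal H_p$ satisfies $h_p(\epsilon,V\epsilon)=0$ for all real covariant anchors $V$.

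Each anchor $V$ gives a conserved energy-momentum tensor with characteristics $V\partial_\nu$. By (12), condition (c) says that no physical massless wave has zero energy for all these tensors.

We start with necessity. Assume (6) and let $k$ be generic. The operator $\partial_t=VN$ is invertible on $\mathcal P_k$ because $\Phi(-k^2)\neq0$. Hence $N$ is invertible, and $q_k$ is non-degenerate. Being non-negative, $q_k$ is positive definite.

Conservation of $q_k$ makes $i\partial_t$ symmetric with respect to it. The minimal polynomial $\Phi(\omega^2-k^2)$ therefore has simple real roots in $\omega$. So the roots of $\Phi$ are real, simple and greater than $-k^2$. Generic $k$ can be arbitrarily small, which proves (a). Covariance of $V$ has not been used so far.

On $\mathcal H_p$ we have $N=-i\omega V^{-1}$. For the wave $u=\epsilon e^{-i\omega t}$, formula (12) gives

$$q_k(u,u)=2\omega^2h_p(V^{-1}\epsilon,\epsilon). \tag{20}$$

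Replacing $\epsilon$ by $V\epsilon$ shows that $V$ is positive on both sheets of every shell. This gives (c) at once, and (b) follows from (16).

We turn to sufficiency. Assume (a)–(c), and suppose first that there is a massless shell. Fix a null $p$, and let $\mathcal B$ be the complex algebra of operators on $\mathcal H_p$ generated by the real covariant anchors. It contains the identity and is closed under $h_p$-adjoints. By (c), it has no nonzero invariant subspace on which $h_p$ vanishes. Appendix A then provides a symmetric element of $\mathcal B$ that satisfies (15).

This element is induced by a linear combination $L$ of products of anchors. Let $L^*$ be obtained by reversing the products and conjugating the coefficients. From (3), $ML=(L^*)^\dagger M$ and $ML^*=L^\dagger M$. Hence $V_0=(L+L^*)/2$ is a complex covariant anchor. It induces the same element of $\mathcal B$, so it is positive at $p$. If there is no massless shell, put $V_0=0$.

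Let $\Phi_+$ be the product of the factors $s-m^2$ of $\Phi$ with $m>0$. Define

$$V=\operatorname{Re}\Bigl(\Phi_+(s)^2\,V_0+\sum_{m>0}V_m\Bigr), \tag{21}$$

where $\operatorname{Re}$ is the real part of the differential operator. On each shell only one term of the sum acts. By (b), (16) and (18), $V$ is positive on both sheets of all shells.

Take $g$ with $g(V)\approx0$. Factor it as $g=g_-g_+$, where $g_-$ contains exactly the negative real roots. By the Bézout identity, there is a real polynomial $\Sigma$ with

$$\Sigma\equiv-1\pmod{g_-},\qquad \Sigma\equiv1\pmod{g_+}.$$

Then $\sigma=\Sigma(V)$ is a real covariant anchor, and $\sigma^2\approx1$.

On $\mathcal H_p$, the operator $V$ is symmetric for the positive form $h_p(\cdot,V\cdot)$. It is thus diagonalizable, with nonzero real eigenvalues $\nu$ that are roots of $g$. Its eigenspaces are $h_p$-orthogonal. On each of them $\nu h_p>0$ and $\sigma=\operatorname{sgn}\nu$. Hence $\sigma$ is positive on all shells.

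The operator $N=\sigma\partial_0$ is a characteristic, and $\sigma N\approx\partial_0$. By (10), (13) and (20), $J_N\ge0$. We have proved the main result.

**Theorem 1.** *The theory (1) is stable if and only if conditions (a), (b) and (c) hold. In that case there is a covariant anchor $\sigma$ with $\sigma^2\approx1$ such that $V=\sigma$ and $N=\sigma\partial_0$ satisfy (6). Condition (a) remains necessary if non-covariant anchors are allowed in (6).*

The charge $J_{\sigma\partial_0}$ is the canonical energy with the ghost contribution reversed. So the mechanism of [5], a local splitting into parts of definite energy, is available in every stable theory.

Condition (c) is a finite problem at a single momentum. Covariant operators form a finitely generated $\mathbb R[s]$-module, and (3) is a linear system over $\mathbb R[s]$. Thus (c) involves finitely many Hermitian equations for $\epsilon$. It often simplifies further.

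**Corollary.** *Assume (a) and (b).*

1. *If $\Phi(0)\neq0$, or if $h_p$ is definite on $\mathcal H_p$ for null $p$, the theory is stable.*
2. *If the theory is stable, the null rotations act trivially on $\mathcal H_p$ for null $p$.*
3. *A theory without gauge symmetry is stable if and only if $G_p$ acts trivially on $\ker M(p)$ for null $p$.*

For the first statement, take $V=1$ in (c). For the second, the generators of null rotations are nilpotent and skew for the positive form (15), so they vanish. In the third, sufficiency follows from (17) with $m=0$.

For necessity in the third statement, note that $\mathcal H_p=\ker M(p)$ when there is no gauge symmetry. By the second statement, this space lies in the sum of the top boost eigenspaces of the irreducible tensors in $F$. The top weight is at least $1$ unless the tensor is a scalar.

Let $\epsilon,\epsilon'$ lie in the sum $Y$ of the non-trivial representations of the transverse rotations in $\ker M(p)$. They have no scalar component. For the boost $\Lambda_\tau p=\tau p$ we therefore have $D(\Lambda_\tau)\epsilon=O(\tau)$ as $\tau\to0$. By (11),

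$$2\tau\omega\,h_p(\epsilon,\epsilon')=(D(\Lambda_\tau)\epsilon)^\dagger\,(\partial_\omega M)(\tau p)\,D(\Lambda_\tau)\epsilon'=O(\tau^2). \tag{22}$$

So $h_p$ vanishes on $Y$. As $Y$ is also orthogonal to the invariant vectors, non-degeneracy forces $Y=0$.

In particular, a tensor theory with $\Phi(0)\ne0$ is stable exactly when (a) holds, whether or not covariance of the anchor is required.

## 6. The Sign of the Energy Density

We call a theory **pointwise stable** if (6) holds and some current in (5) has $j^0\ge0$ on all smooth solutions. This current need not be covariant or gauge invariant off shell.

Assume pointwise stability. The density $j^0$ is a non-negative quadratic form on the jets of solutions. On solutions it is therefore a finite sum $\sum_a(\ell_a\varphi)^2$, with row operators $\ell_a$.

The argument for (10) also applies to spatially periodic fields. It shows that the spatial mean of $j^0$ on the real wave $\epsilon e^{-ip\cdot x}+\text{c.c.}$ is given by (20). Hence

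$$\sum_a|\ell_a(p)\epsilon|^2=\omega^2\|\epsilon\|^2,\qquad \|\epsilon\|^2=h_p(V^{-1}\epsilon,\epsilon). \tag{23}$$

This holds for generic $k$, and by continuity on the whole shell. The norm $\|\epsilon\|$ is Lorentz invariant.

Let $\mathcal L$ be the finite-dimensional complex span of the Lorentz transforms $\ell_a(\Lambda p)D(\Lambda)$ of these polynomials. Fix $p$. Evaluation defines a map $\iota:\mathcal H_p\to\mathcal L^*$, which is $G_p$-equivariant, and is well defined and injective by (23). The same formula shows that

$$|\Lambda\cdot\iota\epsilon|\le\text{const}\,\|\Lambda\|,$$

where $\|\Lambda\|$ is the matrix norm in the vector representation.

The vectors of $\mathcal L^*$ that obey such a bound form a subrepresentation. All its boost weights have modulus at most $1$. The irreducible tensors with this property are the exterior powers of the vector representation and their self-dual parts. Restricted to the rotations in $G_p$, they again decompose into exterior powers and their parts.

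Thus every $\mathcal H_p$ is *of form type*: each of its irreducible components occurs in an exterior power of the vector representation of $SO(d-1)$ (massive case) or $SO(d-2)$ (massless case).

Conversely, consider a stable theory without gauge symmetry whose massive polarizations are of form type. We need the following remark. *If an operator $L$ annihilates $\ker M(p)$ on all forward shells, then $L=L'M$ for some operator $L'$.* Indeed, the columns of the polynomial matrix $\Phi M^{-1}$ lie in $\ker M$ on the shells. By (a) and (D), the product $L\Phi M^{-1}$ is divisible by $\Phi$.

On a massive shell, choose $G_p$-equivariant maps from $F_{\mathbb C}$ to forms transverse to $p$ that are jointly injective on $\ker M(p)$. Extend them by (E) and multiply by $\Phi/(s-m^2)$.

On the massless shell, a basis of $\ker M(p)$ extends to covariant polynomial vectors $\epsilon_a$, by the Corollary and (E). There we take the scalar operators $\epsilon_a^\dagger M/s$. They send $\epsilon\in\ker M(p)$ to $h_p(\epsilon_a,\epsilon)$, so they too are jointly injective.

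Let $\ell_a$ now denote the real and imaginary parts of all these operators. Let $\mathcal K_a$ be the Proca or Klein–Gordon operator for the corresponding form degree and mass, with the sign that makes its energy positive. The remark gives $\mathcal K_a\ell_a=\ell_a'M$, with $\ell'_a$ covariant. Put

$$U=\sum_a\ell_a'^\dagger\ell_a,\qquad\text{so that}\qquad MU=\sum_a\ell_a^\dagger\mathcal K_a\ell_a. \tag{24}$$

Then $U$ is a covariant anchor. It is positive on every shell by joint injectivity.

The fields $\ell_a\varphi$ obey the Proca or Klein–Gordon equations. The sum of their standard symmetric energy currents has a non-negative density. Up to terms that vanish on shell, it satisfies (5) with $N=U\partial_0$.

On the polarization spaces, $U$ is diagonalizable with finitely many nonzero real eigenvalues. Choose a real polynomial $V$ in $U$ that inverts it on all of them. By the remark, $VU\approx1$, so (6) holds. We summarize as follows.

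**Theorem 2.** *In a pointwise stable theory, all polarization spaces are of form type. In $d=4$ this means that all spins and helicities are at most one. A theory without gauge symmetry is pointwise stable if and only if it is stable and its massive polarizations are of form type.*

## 7. Examples

*7.1. Derived theories without gauge symmetry.*

Let $M=\gamma P(W)$, where $\gamma$ is a constant invariant metric, $W$ is covariant, and $\gamma W$ is self-adjoint. Write $P(z)=\prod_\lambda(z-\lambda)^{n_\lambda}$, allowing complex roots, and assume $\det M\not\equiv0$.

On a given shell, let $W(p)$ have $b_\lambda$ Jordan blocks with eigenvalue $\lambda$, of lengths $l_{\lambda,i}$. The order of vanishing of $\det(W-\lambda)$ is at least $b_\lambda$. Hence

$$\operatorname{ord}\det M=\sum_\lambda n_\lambda\operatorname{ord}\det(W-\lambda)\ \ge\ \sum_\lambda n_\lambda b_\lambda\ \ge\ \sum_{\lambda,i}\min(n_\lambda,l_{\lambda,i})=\dim\ker M(p). \tag{25}$$

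By (14), condition (a) requires equality throughout. It is therefore equivalent to the following three properties for every root $\lambda$:

- the zeros of $\det(W-\lambda)$, as a polynomial in $s$, are real and non-negative;
- each zero has order $b_\lambda$;
- on each of these shells, every Jordan block has length $l_{\lambda,i}\ge n_\lambda$.

If $W(p)$ is diagonalizable on the shells, every root that produces a shell must be simple, in agreement with [9]. Otherwise multiple roots are possible.

For an example, take $n$ scalar fields with basis $e_i$, and set

$$We_i=e_{i+1}\ \ (i<n),\qquad We_n=(s-m^2)e_1,\qquad\gamma_{ij}=\delta_{i+j,n+1}.$$

The primary theory is a single Klein–Gordon field with positive energy. For $P=z^n$ we have $M=(s-m^2)\gamma$. This theory is pointwise stable, with $\sigma$ given by the constant matrix $\gamma$, although the root has multiplicity $n$. For $n\ge2$ this anchor is not a polynomial in $W$. Thus the instability attributed to multiple roots in [9] can disappear outside the series considered there.

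*7.2. Extended Chern–Simons model.*

Let $d=3$, $W=*d$ and $P=z^nQ(z)$, with $n\ge1$ and $Q(0)\ne0$ [21]. The eigenvalues of $W(p)$ are $0$ and $\pm\sqrt s$. Its $2\times2$ minors are proportional to $p_\mu p_\nu$. Therefore $r=2$ and

$$\Delta_2\propto s^{n-1}Q(\sqrt s)\,Q(-\sqrt s). \tag{26}$$

On the light cone, $W(p)$ is one nilpotent block of length three. The right-hand side of (14) is then $\min(n-1,2)$. So (a) holds exactly when the roots of $Q$ are real and simple and $n\le3$.

For $n=1$ there is no massless shell. For $n=2$ the massless polarization space is one-dimensional, and the Corollary gives stability. For $n=3$ it is $\mathbb C^3/\mathbb Cp$, on which null rotations act non-trivially, so the theory is unstable.

We recover the condition $n\le2$ of [8,9]. It is now established against all covariant anchors and all characteristics.

*7.3. Higher-derivative gravity.*

Let $d\ge4$, and let $\varphi_{\mu\nu}$ be symmetric. Denote by $\Pi_2$ and $\Pi_0$ the transverse spin-two and spin-zero projectors. The Fierz–Pauli operator is $M_{\rm FP}=s\bigl(\Pi_2-(d-2)\Pi_0\bigr)$. Its mass polynomial is $s$, and its form $h_p$ is positive.

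Adding terms quadratic in the Ricci tensor and the scalar curvature, with polynomial form factors, gives

$$M=s\bigl(f_2(s)\Pi_2-(d-2)f_0(s)\Pi_0\bigr),\qquad f_2(0)=f_0(0)=1. \tag{27}$$

The polynomials $f_2$ and $f_0$ are otherwise independent.

We can write $M=(1+M_{\rm FP}\mathcal T)M_{\rm FP}$, where $\mathcal T$ combines the identity and the trace with coefficients polynomial in $s$. The determinant of the first factor is a polynomial in $s$ that equals $1$ at $p=0$. That factor is thus invertible on the light cone. The extra term in $M$ is quadratic in $M_{\rm FP}$ and does not contribute to (11). Hence the massless shell is the same as in the Fierz–Pauli theory.

Away from the cone the projectors are regular, so

$$\Phi=s\,\operatorname{lcm}(f_2,f_0). \tag{28}$$

By the Corollary, the theory is stable if and only if each of $f_2$ and $f_0$ has only simple positive roots. The two polynomials may share roots. By Theorem 2, the theory is never pointwise stable.

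Stelle's model [22] has $f_j=1-s/m_j^2$, and its only ghost is the massive spin-two mode. For it one can take $\sigma=1-2s^2\Pi_2/m_2^4$, which is a differential operator.

*7.4. Gravity with transverse diffeomorphisms.*

This example shows that (c) cannot be read off from the spectrum. In $d\ge4$, add to the Fierz–Pauli action a Klein–Gordon term of the wrong sign for the trace $\operatorname{tr}\varphi$:

$$M=M_{\rm FP}-(s-m^2)\,\eta\otimes\eta. \tag{29}$$

Models of this type are studied in [23].

For $k\neq0$, the divergence of the field equation gives $(s-m^2)\operatorname{tr}\varphi=0$, and then $M_{\rm FP}\varphi=0$. The solutions are transverse traceless (TT) waves plus $\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$, where $(s-m^2)\,\partial\cdot\xi=0$. The latter are gauge solutions when $\partial\cdot\xi=0$.

For $m>0$ we get $\Phi=s(s-m^2)$. The massless polarizations are gravitons, so the theory is stable.

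For $m=0$ we get $\Phi=s$, and (a) and (b) hold. On the light cone,

$$\epsilon=\epsilon^{TT}+p\otimes\xi+\xi\otimes p,\qquad h_p(\epsilon,\epsilon)=|\epsilon^{TT}|^2-|\operatorname{tr}\epsilon|^2. \tag{30}$$

Every covariant operator on symmetric tensors is built from $\eta$ and $p$, since no Levi-Civita term is possible for $d\ge4$. On the vectors (30) it acts as

$$V\epsilon=a\,\epsilon+b\,\eta\operatorname{tr}\epsilon+c\,(p\otimes p)\operatorname{tr}\epsilon,$$

with constants $a,b,c$.

An anchor preserves $\ker M(p)$. Since $M(p)\eta=(d-2)\,p\otimes p\neq0$, this forces $b=0$. The last term is a gauge wave. So every covariant anchor acts on $\mathcal H_p$ as a multiple of the identity. Any nonzero null vector of the indefinite form (30) violates (c), and the theory is unstable.

Now compare the Fierz–Pauli theory together with an independent massless scalar of the wrong sign. It has the same mass polynomial, the same polarization spaces and the same forms $h_p$. It is stable, with $\sigma=\operatorname{diag}(1,-1)$.

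## 8. Conclusions

We have characterized the linear relativistic variational theories in $d\ge3$ that have a bounded energy connected with the time translation by a covariant Lagrange anchor. The mass polynomial takes over the role of the characteristic polynomial, and no derived structure is needed. For tensor theories with only massive modes, simple positive roots are the whole criterion. For massless modes there is one further finite condition, which in gauge theories is not determined by the spectrum. Whenever the criterion is met, a local involution provides both the anchor and the energy.

Our results have three limits. With non-covariant anchors we have proved that (a) is necessary, but we have not classified the massless and spinor sectors. In gauge theories we have given only a necessary condition for a pointwise non-negative density. Finally, everything here concerns free fields. The pair $(\sigma,\sigma\partial_0)$ is a natural starting point for the interaction schemes of [5,10], and their extension beyond the derived class remains open.

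## Appendix A

We prove the algebraic statement used in Section 5. Let $\mathcal H$ be a finite-dimensional complex space with a non-degenerate Hermitian form $h$. Let $\mathcal B$ be a unital algebra of operators on $\mathcal H$ that is closed under $h$-adjoints. Assume that $h$ does not vanish identically on any nonzero invariant subspace. We claim that $\mathcal B$ contains a symmetric operator $U$ with $h(\cdot,U\cdot)>0$.

If $S$ is an invariant subspace, then $S^\perp$ is invariant too. The form vanishes on $S\cap S^\perp$, so this intersection is zero. Hence $\mathcal H$ is an orthogonal sum of non-degenerate irreducible subspaces $S_i$.

Let $\phi:S_i\to S_j$ be an isomorphism of $\mathcal B$-modules, with $i\neq j$. By Schur's lemma, $h(\phi x,\phi y)=c\,h(x,y)$ for a real $c\ne0$. If $c<0$, the form would vanish on the invariant subspace

$$\{\,x+\phi x/\sqrt{-c}\ :\ x\in S_i\,\}. \tag{A.1}$$

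So $c>0$, and $\phi$ can be normalized to an isometry.

Choose one representative of each isomorphism class among the $S_i$. On each of them, take the operator that equals $\pm1$ on an $h$-orthogonal decomposition into positive and negative subspaces. By the density theorem for semisimple modules [20], a single element $U\in\mathcal B$ induces all these operators. It acts on the remaining summands through the isometries $\phi$. Therefore $U$ is symmetric and $h(\cdot,U\cdot)$ is positive definite.
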